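\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Hamilton cycles in $k$-uniform hypergraphs on $2k$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Katona--Kierstead conjecture states that every $k$-uniform hypergraph on $n\ge k+1\ge 4$ vertices with minimum codegree at least $\lfloor (n-k+3)/2\rfloor$ has a tight Hamilton cycle. A proof has been announced for $n$ large in terms of $k$. We show that without this assumption the conjecture is false for every $k\ge 3$. For $n=2k$, where the conjectured threshold is about $k/2$, we prove that the true threshold is $(3/4+o(1))k$.
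\end{abstract}

\maketitle

\section{Introduction}

Dirac's theorem \cite{Dirac}, that minimum degree $n/2$ forces a Hamilton cycle in an $n$-vertex graph, is valid for every $n\ge 3$. Its extensions to hypergraphs, surveyed in \cite{RR, Zhao}, are usually proved for a fixed uniformity and a much larger number of vertices. This paper concerns what happens when the two are comparable.

A \emph{$k$-graph} $H$ on a vertex set $V$ is a family of $k$-subsets of $V$, called edges. Its \emph{minimum codegree} $\delta_{k-1}(H)$ is the largest $\delta$ such that every $(k-1)$-subset of $V$ lies in at least $\delta$ edges. A \emph{window} of a cyclic ordering of $V$ is a set of $k$ consecutive vertices, and a (tight) \emph{Hamilton cycle} is a cyclic ordering all of whose windows are edges. For $n>k$, let $h(k,n)$ be the least $h$ such that $\delta_{k-1}(H)\ge h$ forces a Hamilton cycle in a $k$-graph $H$ on $n$ vertices.

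Katona and Kierstead \cite{KK} proved that minimum codegree $(1-\frac1{2k})n-k+4$ forces a Hamilton cycle. Their lower bound construction led to the following conjecture, which we quote in the form given in \cite[Conjecture 1.1]{LL}.

\begin{conjecture}\cite{KK}\label{conj:KK}
If $n\ge k+1\ge 4$, then $h(k,n)\le \lfloor (n-k+3)/2\rfloor$.
\end{conjecture}

R\"odl, Ruci\'nski and Szemer\'edi proved that $h(k,n)/n\to 1/2$ for fixed $k$ \cite{RRS06, RRS08}, and they confirmed Conjecture~\ref{conj:KK} for $k=3$ and large $n$ \cite{RRS11}. Recently Letzter, Lang, Ranganathan and Sanhueza-Matamala announced a proof for every fixed $k$ and all sufficiently large $n$ (see \cite{Zhang}).

We show that the assumption on $n$ cannot be removed for any $k\ge 3$.

\begin{theorem}\label{thm:false}
We have $h(3,7)>3$, and $h(k,2k)>\lfloor (k+3)/2\rfloor$ for all $k\ge 4$. Thus Conjecture~\ref{conj:KK} is false for every $k\ge 3$.
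\end{theorem}

Our main result determines $h(k,2k)$ asymptotically. It exceeds the conjectured value by a factor of $3/2$.

\begin{theorem}\label{thm:main}
As $k\to\infty$,
\[
h(k,2k)=\left(\frac34+o(1)\right)k \qquad\text{and}\qquad h(k,2k\pm1)\ge \left(\frac23-o(1)\right)k.
\]
\end{theorem}

Both theorems are proved in Section 2.

\medskip
Our smallest counterexample is easy to describe. Take the ten triples of the $2$-$(6,3,2)$ design, and add a seventh vertex together with all triples containing it. The minimum codegree is $3$. A Hamilton cycle would contain two disjoint triples of the design, but any two of them meet. Huang and Zhang \cite{HuZ} used the same design as an example of an intersecting family with minimum codegree two.

The harder part of Theorem~\ref{thm:main} is the upper bound. We know of no earlier nontrivial upper bound on $h(k,2k)$: the condition from \cite{KK} exceeds the largest possible codegree $k+1$, and there is no room for the absorbing method of \cite{RRS06, RRS08}. We instead view a Hamilton cycle as a shortest path between two complementary sets in the Johnson graph, and study how the family of sets reachable by shortest paths grows.

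We have not determined $h(k,2k\pm 1)$ asymptotically. Since all our examples have $|n-2k|\le 1$, it is also possible that Conjecture~\ref{conj:KK} holds as soon as $n\ge 3k$, say.

\section{The proofs}

When a window moves by one position, the size of its intersection with a fixed set changes by at most one. One can therefore block Hamilton cycles by deleting the layer of all $k$-sets with a given intersection size. This construction is due to Katona and Kierstead \cite{KK}, and Han and Zhao \cite{HZ} extended it to other layers and to unbalanced partitions. When $n=2k$, windows come in complementary pairs, and it is enough to delete half of a layer.

Let $|W|=2a\ge 2$. A \emph{signing} of $W$ is a map $\chi:\binom Wa\to\{\pm1\}$ that is either \emph{even}, meaning that $\chi(W\setminus P)=\chi(P)$ for all $P$, or \emph{odd}, meaning that $\chi(W\setminus P)=-\chi(P)$ for all $P$. It is \emph{$q$-mixed} if every $(a-1)$-subset of $W$ lies in at least $q$ sets of each sign.

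\begin{proposition}\label{prop:even}
Let $V$ be the disjoint union of $X$ and $Y$, where $|X|=2a$, $|Y|=2b$ and $a+b=k$. Let $\chi$ be a $q$-mixed signing of $X$ and $\chi'$ a $q'$-mixed signing of $Y$, one even and the other odd. Let $H$ consist of all $k$-sets except those $A$ with $|A\cap X|=a$ and $\chi(A\cap X)\chi'(A\cap Y)=-1$. Then $H$ has no Hamilton cycle, and $\delta_{k-1}(H)\ge\min\{b+q,\,a+q'\}$.
\end{proposition}

\begin{proof}
Let $A_i$, $i\in\mathbb Z_{2k}$, be the windows of a cyclic ordering, so that $A_{i+k}=V\setminus A_i$. The integers $z_i=|A_i\cap X|-a$ satisfy $|z_{i+1}-z_i|\le 1$ and $z_{i+k}=-z_i$. Hence $z_i=0$ for some $i$. The products of signs for $A_i$ and $A_{i+k}$ are opposite, so one of these windows is not an edge.

A $(k-1)$-set with $a-1$ vertices in $X$ forms an edge with $b$ vertices of $Y$ and at least $q$ vertices of $X$. Similarly, one with $a$ vertices in $X$ lies in at least $a+q'$ edges. All other $(k-1)$-sets lie in $k+1$ edges.
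\end{proof}

\begin{proposition}\label{prop:odd}
Let $|V|=n\in\{2k-1,2k+1\}$, let $Y\subseteq V$ have size $2b$, and let $\chi$ be an odd $q$-mixed signing of $Y$. Let $H$ consist of all $k$-sets except those $A$ with $|A\cap Y|=b$ and $\chi(A\cap Y)=-1$. Then $H$ has no Hamilton cycle, and $\delta_{k-1}(H)\ge\min\{b,\,n-k-b+q\}$.
\end{proposition}

\begin{proof}
Write $n=2m+1$ and fix a cyclic ordering. Starting from an arc of $m$ vertices, alternately add the next vertex and delete the first one. This runs cyclically through all arcs $I$ of sizes $m$ and $m+1$. The integer $z(I)=|I\cap Y|-b$ changes by at most one at a time, never increases twice in a row, and satisfies $z(V\setminus I)=-z(I)$. Either $z$ is always zero, or it passes from a negative to a positive value. In both cases it vanishes on two consecutive arcs, which then have the same intersection with $Y$. One of these arcs is a window, and so is the complement of the other. These two windows meet $Y$ in complementary $b$-sets, so one of them is not an edge.

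A $(k-1)$-set with $b$ vertices in $Y$ lies in at least $b$ edges, and one with $b-1$ vertices in $Y$ lies in at least $n-k-b+q$ edges. All others lie in $n-k+1$ edges.
\end{proof}

The next fact supplies the signings.

\begin{fact}\label{fact:sign}
Let $|W|=2a$.
\begin{enumerate}[\rm(i)]
\item If $a\ge 1$, then $W$ has signings of both parities, and a $1$-mixed signing with the parity of $a$.
\item If $a\ge 3$, then $W$ has a $2$-mixed signing with the parity of $a$.
\item If $a\ge 2$, then $W$ has $q$-mixed signings of both parities, where $q=\frac{a+1}2-2\sqrt{(a+1)\ln(a+1)}$.
\end{enumerate}
\end{fact}

\begin{proof}
(i) For $Z\subseteq W$, the signing $P\mapsto(-1)^{|P\cap Z|}$ has the parity of $|Z|$. It is $1$-mixed if $|Z|=a$.

(ii) For $a=3$, let $W=\mathbb Z_5\cup\{\infty\}$, and let the positive sets be $\{\infty,i,i+1\}$ and $\{i,i+1,i+3\}$ for $i\in\mathbb Z_5$. Every pair lies in two of these ten sets, and no two of them are complementary. For $a=4$, let $W=\mathbb Z_7\cup\{\infty\}$, and let the positive sets be $\{\infty,i,i+1,i+3\}$, $\{\infty,i,i+2,i+3\}$ and their complements. They form two disjoint Steiner quadruple systems, so every triple lies in two positive and three negative sets.

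For $a\ge5$, split $W$ into two copies of $\mathbb Z_5$ and $a-5$ pairs. We give a sign to every subset of each part, and let $\chi(P)$ be the product of the signs of the intersections of $P$ with the parts. A subset of a pair is positive if it contains the first vertex of the pair. Among the subsets of $\mathbb Z_5$ of size at most two, the positive ones are $\emptyset$, $\{0\}$, $\{1\}$ and the sets $\{i,i+1\}$. A larger subset has the same sign as its complement in the first copy, and the opposite sign in the second. Then $\chi(W\setminus P)=(-1)^a\chi(P)$.

Let $S$ be an $(a-1)$-set with $j\le j'$ vertices in the two copies. A copy containing at most one vertex of $S$ gives at least two extensions of $S$ of each sign. A copy containing two vertices of $S$ gives at least one of each sign, and so does a pair disjoint from $S$. This settles the cases $j\le 1$ and $j=j'=2$. The other cases follow because at least $j+j'-4$ pairs are disjoint from $S$.

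(iii) Choose a uniformly random signing of the required parity. The $a+1$ sets containing a given $(a-1)$-set have independent signs. By Hoeffding's inequality \cite{Hoe}, some sign occurs among them fewer than $q$ times with probability at most $2(a+1)^{-8}$. Each such event shares a complementary pair of sets with fewer than $2a(a+1)$ others, so the Lov\'asz local lemma \cite{EL} shows that all of them can be avoided.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
We use Fact~\ref{fact:sign}(i) and (ii). Proposition~\ref{prop:odd} with $k=b=3$, $n=7$ and $q=2$ gives $h(3,7)>3$. For even $k\ge4$, apply Proposition~\ref{prop:even} with $a=k/2+1$, $q=2$ and $q'=0$. For odd $k\ge5$, apply it with $a=(k+1)/2$, $q=2$ and $q'=1$; here $a$ and $b=a-1$ have opposite parities. In both cases the minimum codegree is at least $\lfloor(k+3)/2\rfloor$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
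We use Fact~\ref{fact:sign}(iii). Proposition~\ref{prop:even} with $a=\lceil k/2\rceil$ gives $h(k,2k)\ge 3k/4-O(\sqrt{k\ln k})$. Proposition~\ref{prop:odd} with $b=\lfloor 2k/3\rfloor$ gives $h(k,2k\pm1)\ge 2k/3-O(\sqrt{k\ln k})$.
\end{proof}

\medskip
The rest of the paper proves the upper bound. Fix $0<\eps<1/8$, let $k$ be sufficiently large, and let $H$ be a $k$-graph on a set $V$ of $2k$ vertices with $\delta_{k-1}(H)\ge(3/4+2\eps)k$. From now on, constants implied by $O(\cdot)$ depend only on $\eps$, and random choices are uniform unless stated otherwise.

Call a $k$-set \emph{good} if both it and its complement are edges, and let $\cG$ be the family of good sets. The \emph{distance} between $k$-sets $A$ and $B$ is $|A\setminus B|$. If it equals one, then $A$ and $B$ are \emph{neighbours} and the pair $AB$ is a \emph{step}. Thus the steps are the edges of the Johnson graph, and $A$ has the $k^2$ neighbours $A-x+y$ with $(x,y)\in D(A):=A\times(V\setminus A)$. A step is \emph{good} if both its ends are good. Two good sets at distance $\ell$ are \emph{linked} if they are joined by a path of $\ell$ good steps.

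It suffices to find a set $A$ that is linked to $V\setminus A$. Indeed, if the $i$th step of the path replaces $x_i$ by $y_i$, then the windows of $x_1\cdots x_ky_1\cdots y_k$ are the sets on the path and their complements. We will first show that the good sets are well connected (Lemma~\ref{lem:ext}), and then that linked pairs at a large constant distance are not exponentially rare (Lemma~\ref{lem:start}). Finally we find a set $T$ for which the proportion of sets linked to $T$ grows with the distance, until two complementary sets are both linked to $T$.

Put $\mu=1/4-\eps$. Every $(k-1)$-set lies in at most $\mu k$ non-edges. Applying this to the sets $A-x$ and $(V\setminus A)-y$, we obtain, for every $k$-set $A$ and all $X\subseteq A$ and $Y\subseteq V\setminus A$,
\begin{equation}\label{eq:rect}
|\{(x,y)\in X\times Y: A-x+y\notin\cG\}|\le \mu k(|X|+|Y|).
\end{equation}
In particular, every $k$-set has at least $k^2/2$ good neighbours. The \emph{translates} of a step $AB$ are the $(k-1)^2$ steps joining $A-x+y$ to $B-x+y$, where $(x,y)\in D(A)\cap D(B)$. By \eqref{eq:rect}, every step has at least $(k-1)^2-4\mu k^2\ge3\eps k^2$ good translates.

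A \emph{line} is the family of all $k$-sets containing a given $(k-1)$-set, or of all $k$-sets contained in a given $(k+1)$-set. Every step lies in one line of each type, and every $k$-set lies in $k$ lines of each type. Put $\beta=\eps^2/4$. A line is \emph{heavy} if it has at least $\beta k$ good members, and a step is \emph{heavy} if it lies in a heavy line. At any $k$-set, at most $\beta k^2$ good steps are not heavy.

Given a step $e$, we define a random step $e^*$. Choose a random end $A$ of $e$, and then, with probability $1/4$ each, let $e^*$ be
\begin{enumerate}[(a)]
\item a random translate of $e$;
\item a random step at $A$;
\item a random step at a random neighbour of $A$;
\item a random step joining two neighbours of $A$.
\end{enumerate}
This rule commutes with all permutations of $V$.

\begin{lemma}\label{lem:ext}
Every function $\rho:\cG\to\{0,1\}$ extends to a $\{0,1\}$-valued function on $\binom Vk$ with the following property. Call a step \emph{split} if $\rho$ differs at its ends. If $e$ is split, then with probability at least $\eps^2/64$ the step $e^*$ is good, split, and either heavy or a translate of $e$.
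\end{lemma}

\begin{proof}
Colour each line with a most frequent value of $\rho$ on its good members, breaking ties arbitrarily. For $A\notin\cG$, let $\rho(A)$ be a colour of at least $k$ of the $2k$ lines through $A$.

Suppose that a $k$-set $A$ has at least $\eps k^2$ good neighbours $B$ with $\rho(B)\ne\rho(A)$. We claim that one of the rules (b), (c), (d), applied at $A$, gives a heavy good split step with probability at least $\eps^2/8$. If $A$ is good, then (b) succeeds with probability at least $\eps-\beta$. So let $A\notin\cG$, and assume by symmetry that $\rho(A)=1$. Let $m_i$ be the number of good members of the $i$th line through $A$ whose value differs from the colour of that line.

First suppose that $\sum m_i\ge\eps k^2$. The lines with $m_i\ge\eps k/4$ contribute at least $\eps k^2/2$ to this sum. Each of them is heavy and contains at least $m_i^2$ good split steps, which gives at least $\eps^2k^3/8$ such steps in total. Fewer than $k^3$ steps join two neighbours of $A$, so (d) succeeds with the required probability.

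Now suppose that $\sum m_i<\eps k^2$. Let $X$ consist of the $x\in A$ for which the line given by $A-x$ has colour $1$, and let $Y$ consist of the $y\notin A$ for which the line given by $A+y$ has colour $1$. Then $|X|+|Y|=sk$ with $1\le s\le2$. The number of pairs $(x,y)\in D(A)$ with $x\in X$ or $y\in Y$ is
\[
sk^2-|X||Y|\ge\Big(s-\frac{s^2}4\Big)k^2\ge\frac{s+2}{4}k^2.
\]
Fix a good neighbour $B$ of $A$ with $\rho(B)=0$, and write $A'=A-x+y$ and $B'=B-x+y$. From the pairs just counted, we discard
\begin{itemize}
\item at most $2k$ pairs outside $D(B)$;
\item at most $2\mu k^2$ pairs with $A'\notin\cG$;
\item at most $\eps k^2$ pairs for which $\rho(A')$ differs from the colour of a line containing $AA'$;
\item at most $s\mu k^2$ pairs in $X\times Y$ with $B'\notin\cG$.
\end{itemize}
The second and fourth bounds come from \eqref{eq:rect}. At least $(s+1)\eps k^2-2k\ge\eps k^2$ pairs remain. For each of them, both lines containing $AA'$ have colour $\rho(A')$, and one of them has colour $1$. Hence $\rho(A')=1$ and $(x,y)\in X\times Y$, so $B'$ is good. As $\rho(B)=0$, one of the walks $AA'B'$ and $ABB'$ ends with a good split step.

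As $B$ and $(x,y)$ vary, each walk arises at most twice. So at least $\eps^2k^4/2$ of the $k^4$ walks of length two from $A$ end with a good split step. This step fails to be heavy for at most $\beta k^4$ of them. Thus (c) succeeds with probability at least $\eps^2/4$, proving the claim.

Finally, let $e=AB$ be split. For each of its good translates $A'B'$, one of $A'B'$, $AA'$ and $BB'$ is split, and one of these three cases occurs at least $\eps k^2$ times. In the first case, $e^*$ is a good split translate with probability at least $\eps/4$. Otherwise the claim applies to $A$ or to $B$, and the relevant end and rule are chosen with probability $1/8$.
\end{proof}

Lemma~\ref{lem:ext} lets us compare $\cG$ with the whole Johnson graph, in the spirit of \cite{DSC}. For $e=AB$, write $|\nabla F(e)|=|F(A)-F(B)|$. If $e$ is a uniformly random step, then so is $e^*$. Given $F:\cG\to[-1,1]$, apply the lemma to the indicator of $\{F>s\}$ and integrate over $s\in[-1,1]$. This extends $F$ to a function $\binom Vk\to[-1,1]$ with
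\begin{equation}\label{eq:ext}
\E|\nabla F(e)|\le 64\eps^{-2}\,\E\big[\mathbf 1_{e\text{ good}}|\nabla F(e)|\big].
\end{equation}

Next we put weights on the good steps. Let $Q$ be the operator that averages a function on steps over all translates; it is symmetric. Let $v(e)$ be the expected number of successive random translations needed to reach a good step from $e$. Then $v=0$ on good steps, $v=1+Qv$ on the others, and $v\le1/(3\eps)$. Define
\[
c=1+Qv-v\qquad\text{and}\qquad M=1/\eps.
\]
Thus $0\le v\le M$, and $1\le c\le M$ on good steps, while $c=0$ on all other steps. The mean of $c$ is $1$, which is Kac's formula for return times \cite{Kac}. Let $w(A)$ be the average of $c$ over the steps at $A$. Then $1/2\le w\le M$ on $\cG$ and $w=0$ elsewhere.

For $d=(x,y)\in D(A)$, we write $(A,d)$ for the step from $A$ to $A-x+y$, and we set $c(A,d)=0$ for $d\notin D(A)$. For any function $u$ on these directed steps, the symmetry of $Q$ gives
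\begin{equation}\label{eq:kac}
\big|\E[cu]-\E u\big|=\big|\E[v(Qu-u)]\big|\le M\,\E|u(A,d)-u(A',d)|,
\end{equation}
where $AA'$ is a random step and $d$ is a random element of $D(A)\cap D(A')$.

Let $N=\binom{2k}k$. Consider the random walk $A_0,A_1,\dots$ on $\cG$ that starts at $A$ with probability $w(A)/N$ and leaves $A$ along $e$ with probability $c(e)/(k^2w(A))$. It is stationary and reversible. Write $A_{t+1}=A_t-x_t+y_t$ and $d_t=(x_t,y_t)$. The next lemma says that this walk uses the vertices almost uniformly.

\begin{lemma}\label{lem:mix}
Let $J\ge1$, and let $\nu_A$ be the distribution of $d_j$ given $A_0=A$, where $j$ is a random element of $\{0,\dots,J-1\}$. The expected total variation distance between $\nu_{A_0}$ and the uniform distribution on $D(A_0)$ is $O(J^{-1/2}+J/k)$.
\end{lemma}

\begin{proof}
It suffices to show that all functions $\varphi_d:\cG\to[-1,1]$, indexed by $d\in V^2$, satisfy
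\begin{equation}\label{eq:test}
\frac1J\sum_{j<J}\E\varphi_{d_j}(A_0)=\E\bigg[\frac1{k^2}\sum_{d\in D(A_0)}\varphi_d(A_0)\bigg]+O(J^{-1/2}+J/k).
\end{equation}
Let $P$ be the transition operator of the walk and $F_d=J^{-1}\sum_{j<J}P^j\varphi_d$. Then $|F_d|\le1$ and $|F_d-PF_d|\le2/J$, so
\[
\E\big[c(e)|\nabla F_d(e)|^2\big]=2\,\E\big[F_d(A_0)\,(F_d-PF_d)(A_0)\big]\le 4/J.
\]
By \eqref{eq:ext} and the Cauchy--Schwarz inequality, we can extend $F_d$ so that $\E|\nabla F_d(e)|=O(J^{-1/2})$.

Let $u(A,d)=F_d(A)$ and $\bar u(A,d)=k^{-2}\sum_{d'\in D(A)}F_{d'}(A)$. For both functions, the right side of \eqref{eq:kac} is
\[
O\bigg(\frac1{k^2}\sum_{d\in V^2}\E|\nabla F_d(e)|+\frac1k\bigg)=O(J^{-1/2}+1/k).
\]
Since $\E u=\E\bar u$, the same bound holds for $|\E[cu]-\E[c\bar u]|$.

By reversibility, $\E[\varphi_d(A_0)\mid A_j]=P^j\varphi_d(A_j)$. Also $d_j$ is independent of $A_0$ given $A_j$. Hence $\E[cu]$ is the left side of \eqref{eq:test}, and $\E[c\bar u]$ is the average over $j<J$ of $\E[k^{-2}\sum_{d\in D(A_j)}\varphi_d(A_0)]$. Now \eqref{eq:test} follows from $|D(A_j)\setminus D(A_0)|\le2jk$.
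\end{proof}

\begin{lemma}\label{lem:start}
For every $0<\theta\le1$ there is $L_0=L_0(\eps,\theta)$ such that the following holds for all $L\ge L_0$ and all $k$ sufficiently large in terms of $\eps,\theta,L$. The proportion of linked pairs among all pairs of $k$-sets at distance $L$ is at least $\exp(-\theta L)$.
\end{lemma}

\begin{proof}
For $1\le t\le L$, let
\[
R_t=\frac1{t^2w(A_t)}\sum_{0\le s,s'<t}c\big(A_t,(y_s,x_{s'})\big).
\]
We first show that $\E R_t=1+O(t^{-1/2}+t/k)$. By reversibility, $t^2R_t$ is distributed as $\sum_{s,s'<t}\varphi(x_s,y_{s'})$, where $\varphi(d)=c(A_0,d)/w(A_0)$. This function is bounded by $2M$ and has mean $1$ on $D(A_0)$. Let $\bar\varphi(x)$ be the average of $\varphi(x,y)$ over $y\notin A_0$.

Fix $s<t-1$, condition on $A_0,\dots,A_{s+1}$, and apply Lemma~\ref{lem:mix} to the walk from $A_{s+1}$ with $J=t-1-s$. Since $A_{s+1}$ is within distance $t$ of $A_0$, we get
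\[
\sum_{s<s'<t}\E\varphi(x_s,y_{s'})=(t-1-s)\,\E\bar\varphi(x_s)+O(t^{1/2}+t^2/k).
\]
Using Lemma~\ref{lem:mix} again,
\[
\sum_{s<t}(t-1-s)\,\E\bar\varphi(x_s)=\sum_{J=1}^{t-1}\sum_{s<J}\E\bar\varphi(x_s)=\binom t2+O(t^{3/2}+t^3/k).
\]
The terms with $s>s'$ are handled in the same way, and those with $s=s'$ contribute $O(t)$. This proves the estimate for $\E R_t$.

For large $L$ and $k$, the sum $Z=R_1+\dots+R_L$ therefore has mean at most $(1+\theta/4)L$. By Markov's inequality, $Z\le(1+\theta/2)L$ with probability at least $\theta/6$. All transition probabilities are at most $2M/k^2$, so the $2L$ vertices $x_s,y_s$ with $s<L$ are distinct with probability $1-O(L^2/k)$. Hence, with probability at least $\theta/7$,
\begin{equation}\label{eq:event}
|A_L\setminus A_0|=L\qquad\text{and}\qquad \prod_{t=1}^LR_t\le\exp(Z-L)\le\exp(\theta L/2).
\end{equation}
A given path $A_0\cdots A_L$ in $\cG$ satisfying \eqref{eq:event} has probability
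\[
\frac{w(A_L)}N\prod_{t=1}^L\frac{c(A_{t-1}A_t)}{k^2w(A_t)}
\le\frac{M\exp(\theta L/2)}{N}\cdot\frac{(L!)^2}{k^{2L}}\cdot\prod_{t=1}^L\frac{c(A_{t-1}A_t)}{t^2w(A_t)R_t}.
\]
Here $t^2w(A_t)R_t$ is the total weight of the steps from $A_t$ to sets closer to $A_0$. So the last product is the probability of following this path backwards when we start at $A_L$ and always move towards $A_0$, with probabilities proportional to $c$. Its sum over all paths with the same ends is at most $1$. Since $L!/k^L\le1/\binom kL$, at least
\[
\frac{\theta}{7M}\exp(-\theta L/2)\cdot N\binom kL^2
\]
of the $N\binom kL^2$ ordered pairs at distance $L$ are linked. This is enough when $L$ is large.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
We choose $\eta>0$ small in terms of $\eps$, then $L$ large, and then $k$ large.

Given a $k$-set $T$, \emph{level} $\ell$ is the family of sets at distance $\ell$ from $T$. Let $\cE_\ell$ be the set of steps $AB$ with $A$ on level $\ell$ and $B$ on level $\ell+1$, and let $\E_\ell$ denote the average over $\cE_\ell$. The group $\Gamma$ of permutations of $V$ preserving $T$ is transitive on each level and on each $\cE_\ell$.

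\smallskip
\noindent\emph{The choice of $T$.}
For $1\le\ell\le2k/3$ and $e=AB\in\cE_\ell$, let
\begin{itemize}
\item $p(e)$ be the average of $v$ over the translates of $e$ in $\cE_{\ell+1}$;
\item $v^+(e)$ be the average of $v$ over the steps $BC\in\cE_{\ell+1}$;
\item $v^-(e)$ be the average of $v$ over the steps $A'B\in\cE_\ell$ with $|A'\setminus A|=2$.
\end{itemize}
Each line containing $e$ lies on levels $\ell$ and $\ell+1$. Call it \emph{deficient} if it is heavy but, on one of these levels, the proportion of its members that are good is less than $\beta/2$. Call $e$ \emph{typical} if it lies in no deficient line and
\[
|p(e)-Qv(e)|\le\eta,\qquad |v^+(e)-v^-(e)|\le\eta.
\]
Let $\lambda_\ell$ be the proportion of steps in $\cE_\ell$ that are not typical.

Fix $e=AB$ and choose $T$ at random subject to $e\in\cE_\ell$. Then $X_0=(A\cap B)\setminus T$ and $Y_0=T\setminus(A\cup B)$ are independent random $\ell$-subsets of $A\cap B$ and $V\setminus(A\cup B)$. Their complements $X_1$ and $Y_1$ in these sets have size $k-1-\ell\ge\ell/3$. The number $p(e)$ is the average over $X_1\times Y_1$ of a function whose overall average is $Qv(e)$. The numbers $v^+(e)$ and $v^-(e)$ are the averages of $d\mapsto v(B,d)$ over $X_1\times Y_1$ and $X_0\times Y_0$. Apart from $A$ and $B$, the members of a line through $e$ on a given level are indexed by one of $X_0,X_1,Y_0,Y_1$. We apply Hoeffding's inequality for sampling without replacement \cite{Hoe}, one coordinate at a time, and average over $e$. This gives $\gamma=\gamma(\eps,\eta)\in(0,1)$ such that a random $T$ satisfies $\E\lambda_\ell\le\gamma^{-1}\exp(-\gamma\ell)$.

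Let $\alpha_\ell$ be the proportion of level $\ell$ that is linked to $T$, and put
\[
\alpha=\alpha_L,\qquad \Lambda=\sum_{L-3\le\ell\le2k/3}\lambda_\ell .
\]
By Lemma~\ref{lem:start} with $\theta=\gamma/2$, a random $T$ satisfies $\E[\alpha-\Lambda/\eta]\ge\frac12\exp(-\theta L)$ if $L$ is large. We may therefore fix $T$ with
\begin{equation}\label{eq:T}
\alpha\ge\tfrac12\exp(-\theta L)\qquad\text{and}\qquad\Lambda\le\eta\alpha.
\end{equation}

Let $\rho$ be the indicator on $\cG$ of the sets linked to $T$, extended by Lemma~\ref{lem:ext}, and let $\Phi_\ell$ be its average on level $\ell$. For $e=AB\in\cE_\ell$, put $\partial(e)=\rho(B)-\rho(A)$, and define
\[
f_\ell=\E_\ell|\partial|,\qquad g_\ell=\E_\ell[c\,\partial].
\]
If $AB\in\cE_\ell$ is good and $A$ is linked to $T$, then so is $B$. Thus $\partial\ge0$ on good steps. It follows that $g_\ell$ is at least the proportion of good split steps in $\cE_\ell$, and that $g_\ell\le M\min\{f_\ell,\alpha_{\ell+1}\}$.

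\smallskip
\noindent\emph{Two bounds on $f_\ell$.}
We claim that, for $L\le\ell\le3k/5$,
\begin{equation}\label{eq:f}
\frac{\Phi_\ell(1-\Phi_\ell)}{\ell+1}\le f_\ell= O\bigg(\sum_{|j-\ell|\le3}(g_j+\lambda_j)\bigg).
\end{equation}
For the lower bound, move from a random set $A$ on level $\ell$ to a random neighbour on level $\ell+1$, and then to a random neighbour $A'$ on level $\ell$. This chain acts independently on the $\ell$-sets $T\setminus A$ and $A\setminus T$. On each of them its transition matrix is positive semidefinite and equals $I-\Delta/((\ell+1)(k-\ell))$, where $\Delta$ is the Laplacian of the Johnson graph on the $\ell$-subsets of a $k$-set. The second smallest eigenvalue of $\Delta$ is $k$ (see \cite{BH}). So the chain has spectral gap at least $1/(\ell+1)$, and
\[
\frac{\Phi_\ell(1-\Phi_\ell)}{\ell+1}\le\frac12\,\mathbb P\big(\rho(A)\ne\rho(A')\big)\le f_\ell.
\]

For the upper bound, let $e$ be a random step in $\cE_\ell$. The distribution of $e^*$ is $\Gamma$-invariant, so it is a mixture of uniform distributions on $\Gamma$-orbits of steps with ends on levels $\ell-2,\dots,\ell+3$. Every translate of $e$ joins two different levels, and in an orbit $\cE_j$ the proportion of good split steps is at most $g_j$. By Lemma~\ref{lem:ext}, it remains to bound the proportion of heavy good split steps in an orbit inside a single level $j$.

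Let $BB'$ be a random step in such an orbit, with its ends in random order, and fix one of the two types of line. The line of this type through $BB'$ meets exactly one other level. Let $C$ be a random member of the line on that level. By $\Gamma$-invariance, each of $BC$ and $B'C$ is uniformly distributed in $\cE_i$, where $i\in\{j-1,j\}$ depends only on the orbit and the type. The line is deficient with probability at most $\lambda_i$. If it is heavy and not deficient, then $C$ is good with probability at least $\beta/2$. If $C$ is good and $BB'$ is good and split, then $BC$ or $B'C$ is good and split. Hence the probability that $BB'$ is good and split and this line is heavy is at most $\lambda_i+4g_i/\beta$. This proves \eqref{eq:f}.

\smallskip
\noindent\emph{An almost increasing quantity.}
Define
\[
\Theta_\ell=\Phi_\ell+\E_\ell[(v-v^+)\partial],\qquad\text{so that}\qquad|\Theta_\ell-\Phi_\ell|\le Mf_\ell.
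\]
Choose a random $AB\in\cE_\ell$ and a random translate $B'C\in\cE_{\ell+1}$ of it. Then $AB'$ is uniform in $\cE_\ell$, and $BC$ and $B'C$ are uniform in $\cE_{\ell+1}$. The conditional expectations of $v(B'C)$ given $AB$, $AB'$ and $BC$ are $p(AB)$, $v^+(AB')$ and $v^-(BC)$, respectively. Multiplying the identity $\partial(AB)=\partial(AB')+\partial(B'C)-\partial(BC)$ by $v(B'C)$ and taking expectations, we obtain
\[
\E_\ell[p\,\partial]=\E_\ell[v^+\partial]+\E_{\ell+1}[(v-v^-)\partial].
\]
Since $c=1+Qv-v$ and $\E_\ell\partial=\Phi_{\ell+1}-\Phi_\ell$, this gives
\[
g_\ell=\Theta_{\ell+1}-\Theta_\ell+\E_\ell[(Qv-p)\partial]+\E_{\ell+1}[(v^+-v^-)\partial].
\]
The last two terms have total absolute value at most $\eta(f_\ell+f_{\ell+1})+M(\lambda_\ell+\lambda_{\ell+1})$. We sum over $\ell$ and use \eqref{eq:T} and \eqref{eq:f}. As $\eta$ is small, for $L\le a\le b\le3k/5$ we get
\begin{equation}\label{eq:sum}
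\Theta_b-\Theta_a\ge\frac12\sum_{\ell=a}^{b-1}g_\ell-O(\eta)\bigg(\alpha+\sum_{\ell=a-3}^{a-1}g_\ell+\sum_{\ell=b}^{b+3}g_\ell\bigg).
\end{equation}
Every $\Theta_\ell$ and $g_\ell$ is $O(1)$. Hence \eqref{eq:sum} and \eqref{eq:f} imply
\begin{equation}\label{eq:mono}
\Theta_b\ge\Theta_a-O(\eta)\qquad\text{and}\qquad\sum_{L\le\ell\le3k/5}f_\ell=O(1).
\end{equation}

Since $\alpha$ may be much smaller than $\eta$, we need a finer estimate when $a=L$. A set on level $\ell\le L$ has at least $k^2/2-2Lk\ge k^2/3$ good neighbours on level $\ell+1$. Thus $\alpha_{\ell+1}\ge\alpha_\ell/3$ for $\ell\le L$, and $\E_L[c\,\rho(A)]\ge\alpha/3$. In particular, $g_{L-3}$, $g_{L-2}$ and $g_{L-1}$ are $O(\alpha)$.

Both $\E_L[\rho(A)v^+]$ and $\E_L[\rho(A)p]$ equal $\E[\rho(A)v(B'C)]$. Also $\E_L[\rho(B)v]=\E_L[\rho(B)v^-]$, by the symmetry between $A$ and $A'$ in the definition of $v^-$. Therefore
\begin{align*}
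\Theta_L&=\E_L[\rho(A)(1-v+v^+)]+\E_L[\rho(B)(v-v^+)]\\
&=\E_L[\rho(A)(c+p-Qv)]+\E_L[\rho(B)(v^--v^+)]\\
&\ge\alpha/3-\eta(\Phi_L+\Phi_{L+1})-2M\lambda_L.
\end{align*}
We have $\Phi_L+\Phi_{L+1}=2\Theta_L+O(f_L)$. Together with \eqref{eq:T} and \eqref{eq:f}, this yields
\[
\Theta_L\ge\alpha/4-O(\eta)(\alpha+g_L+\dots+g_{L+3}).
\]
Put $\bar f_b=f_b+\dots+f_{b+3}$. Adding \eqref{eq:sum} with $a=L$, we conclude that
\begin{equation}\label{eq:low}
\Theta_b\ge\alpha/5-O(\bar f_b)\qquad\text{for }L+4\le b\le3k/5.
\end{equation}

\smallskip
\noindent\emph{Closing the cycle.}
Suppose that $\Theta_b<0.9$ for all $b$ with $L+4\le b\le k/3$. By \eqref{eq:low}, there is $\kappa=\kappa(\eps)\in(0,1/200)$ such that each of these $b$ satisfies $\bar f_b\ge\kappa\alpha$ or $\alpha/10\le\Phi_b\le0.95$. By the lower bound in \eqref{eq:f}, in both cases $\bar f_b\ge\kappa\alpha/(b+1)$. The lower bound on $\alpha$ in \eqref{eq:T} does not depend on $k$, and the harmonic series diverges. For large $k$ this contradicts the second part of \eqref{eq:mono}.

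Hence $\Theta_a\ge0.9$ for some $a$ with $L\le a\le k/3$. By the first part of \eqref{eq:mono}, we have $\Theta_b\ge0.8$ for all $b$ with $k/3\le b\le3k/5$.

A random neighbour of a random set on a given level is good with probability at least $1/2$. So among any three consecutive levels, there is one on which at least half of the sets are good. By \eqref{eq:mono}, we can choose such a level $m$ with $2k/5\le m\le k/2$ and $f_m+f_{k-m}=O(1/k)$. Then $\Phi_m>3/4$ and $\Phi_{k-m}>3/4$. Complementation is a bijection from level $m$ to level $k-m$, so some good set $A$ on level $m$ has $\rho(A)=\rho(V\setminus A)=1$. Both $A$ and $V\setminus A$ are good, and hence both are linked to $T$. The two paths together have $m+(k-m)=k$ steps. Thus $A$ is linked to $V\setminus A$, and $H$ has a Hamilton cycle.
\end{proof}

\end{document}
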